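\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{open}[thm]{Problem}
\newtheorem*{MainTheorem}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\cc}{cc}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sh}{sh}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bPsi}{\overline{\Psi}}
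\newcommand{\tPsi}{\widetilde{\Psi}}

\title{Higher Specht polynomials for quasi-invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct an explicit basis for the ring of $m$-quasi-invariants of the symmetric group $S_n$ over the symmetric polynomials, for all $n$ and $m$. This solves a problem of Bandlow and Musiker, which had been solved for the isotypic components of hook shape. The basis is a higher Specht basis. Each element is a deformed Young symmetrizer, whose coefficients are iterated residues, applied to a cocharge monomial.

The construction extends to the groups $G(r,1,n)$ with arbitrary multiplicities and to $G(r,r,n)$, and so it covers all classical Weyl groups. We also show that the $m$-harmonic polynomials cannot serve as such a basis, already for $S_5$.
\end{abstract}

\maketitle

\section{Introduction}

For an integer $m\ge 0$, the ring of \textbf{$m$-quasi-invariants} of $S_n$ is
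$$Q_m=\{f\in \CC[x_1,\ldots,x_n]\;:\;(x_i-x_l)^{2m+1}\text{ divides } f-(i\,l)f\text{ for all } i<l\}.$$
These rings interpolate between the polynomial ring $Q_0$ and the ring $\Lambda$ of symmetric polynomials. They were introduced by Chalykh and Veselov \cite{CV} in the study of Calogero--Moser systems. Feigin and Veselov \cite{FeV} conjectured that $Q_m$ is a free $\Lambda$-module of rank $n!$. This was proved by Etingof and Ginzburg \cite{EG}, and again by Berest, Etingof, and Ginzburg \cite{BEG}. Felder and Veselov \cite{FV03} found the graded character, and Berest and Chalykh \cite{BC} extended the theory to complex reflection groups.

These theorems give the degrees of the generators but not formulas for them. Bandlow and Musiker found generators for $S_3$ \cite{BM05} and for the isotypic component of shape $(n-1,1)$ \cite{BM}, and asked for the other components \cite[Section 9]{BM}.

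\begin{open}\label{prob:basis}
Find an explicit basis over $\Lambda$ for each isotypic component of $Q_m$.
\end{open}

Tsuchida \cite{Tsu} solved Problem \ref{prob:basis} for hook shapes, and to our knowledge no other shapes have been treated. For other groups, explicit generators are known in the dihedral case \cite{FeV} and for components attached to the reflection representation \cite{FWY}.

When $m=0$, the problem is solved by the \textit{higher Specht polynomials}. For a tableau $T$ with row group $R(T)$ and column group $C(T)$, let
$$\varepsilon_T=\sum_{\tau\in C(T)}\sum_{\sigma\in R(T)}\sgn(\tau)\,\tau\sigma.$$
If $S$ is a standard tableau of the same shape, let $x_T^S$ be the monomial that takes its subscripts from $T$ and its exponents from the cocharge labels of $S$. Ariki, Terasoma, and Yamada \cite{ATY} proved that the polynomials $F_T^S=\varepsilon_T(x_T^S)$, with $T$ and $S$ standard, form a basis of $Q_0$ over $\Lambda$. It is a \textbf{higher Specht basis}: it splits into blocks, one for each $S$, and $S_n$ acts on each block as it does on the ordinary Specht polynomials of that shape.

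Bases of this kind have since been found for several quotient rings \cite{GR,Gil,CGH}. Our construction resembles that of Gillespie \cite{Gil} for the hook shape Garsia--Haiman modules. In both, one keeps the form ``symmetrizer applied to a cocharge monomial,'' which controls the group action, and proves independence through an equivariant comparison with the basis of \cite{ATY} and a count of degrees. Gillespie modifies the monomial. Here we modify the symmetrizer.

Let $\alpha$ be the word whose $i$-th letter is the column of $T$ containing $i$. In Section \ref{sec:general} we define polynomials $\Psi_{\alpha\beta}$ by iterated residues, and we set
\begin{equation}\label{eq:symmetrizer}
\varepsilon_T^{(m)}=\sum_{w\in S_n}\sum_{\sigma\in R(T)}\sgn(w)\,\Psi_{\alpha,w\alpha}\cdot w\sigma.
\end{equation}
For $m=0$ the matrix $\Psi$ is the identity, so $\varepsilon_T^{(0)}=\varepsilon_T$. Our main result is as follows.

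\begin{thm}\label{thm:main}
For all $n$ and $m$, the polynomials
$$F_{T,m}^S=\varepsilon_T^{(m)}(x_T^S),$$
where $(T,S)$ runs over the pairs of standard Young tableaux of size $n$ and equal shape, form a higher Specht basis of $Q_m$ over $\Lambda$. The same holds for the quasi-invariants of $G(r,1,n)$ with arbitrary multiplicities, using $r$-tuples of tableaux.
\end{thm}

Several ingredients of the proof are due to others. Vector-valued quasi-invariants come from \cite{BC}. It is known from \cite{BEG,BC} that they form standard modules for the rational Cherednik algebra, and are therefore generated by solutions of a Knizhnik--Zamolodchikov (KZ) equation. For $S_n$, our residues are a recursive form of the integral solutions of Matsuo \cite{Mat} and Schechtman--Varchenko \cite{SV}. Felder and Veselov \cite{FV07} evaluated these as iterated residues and proved independence by asymptotics, as we do. Thus for $S_n$, Proposition \ref{prop:free} below could also be extracted from these works, though we have not seen them combined to give a basis. For $r>1$ we use the twisted quasi-invariants of \cite{BEF}, together with power factors of the kind familiar from the trigonometric KZ equation.

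The new contributions are the operator \eqref{eq:symmetrizer}, the resulting bases, and a direct proof that is uniform in $r$. The proof uses neither the KZ equation nor Cherednik algebras, and it does not assume freeness. Its only inputs are the theorem of \cite{ATY} and basic representation theory.

Section \ref{sec:background} fixes notation. In Section \ref{sec:general} we construct $\Psi$ and prove its divisibility and independence properties, and in Section \ref{sec:basis} we prove Theorem \ref{thm:main}. Section \ref{sec:future} treats type $D$ and the $m$-harmonic polynomials, and lists some remaining questions.

\section{Definitions and background}\label{sec:background}

We fix $r\ge1$ and work with $W=G(r,1,n)$ throughout. For the symmetric group, take $r=1$ and ignore all mention of colors and weights.

\subsection{Tableaux and statistics}

A \textbf{shape} is an $r$-tuple $\lambda=(\lambda^0,\ldots,\lambda^{r-1})$ of partitions of total size $n$, drawn in French notation. The boxes of $\lambda^h$ have \textbf{color} $h$. A \textbf{tableau} is a bijective filling of the boxes with $1,\ldots,n$. It is \textbf{standard} if each component increases along rows and up columns. We write $f^\lambda$ for the number of standard tableaux.

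The \textbf{reading word} of a standard tableau $S$ lists the rows of $S^0$ from top to bottom, then those of $S^1$, and so on. Give the entry $1$ the \textbf{cocharge label} $0$. Give $i+1$ the label of $i$, increased by one if $i+1$ precedes $i$ in the reading word. The sum of the labels is $\cc(S)$.

The box in column $b$ and row $i$ of its component has \textbf{content} $b-i$. Let $\ct(\lambda)$ be the sum of all contents, and put
$$\xi(\lambda)=\binom n2-\ct(\lambda).$$

Number the columns of $\lambda$ by $1,\ldots,N$, taking those of $\lambda^{r-1}$ from left to right, then those of $\lambda^{r-2}$, and so on. Let $\mu_b$ be the height of column $b$. A \textbf{word of type $\mu$} is a map $\alpha:[n]\to[N]$ that takes each value $b$ exactly $\mu_b$ times. Permutations act by $w\alpha=\alpha\circ w^{-1}$. The \textbf{column word} $\alpha(T)$ of a tableau records the column of each entry, and its stabilizer is $C(T)$. We write $c(\alpha)\in\{0,\ldots,r-1\}^n$ for the sequence of colors of the letters of $\alpha$.

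\subsection{Representations}

The group $W$ acts on $\CC[\bx]=\CC[x_1,\ldots,x_n]$. It is generated by $S_n$, acting by $wx_i=x_{w(i)}$, and by the group $D$ of rescalings of the variables by $r$-th roots of unity. Put $z_i=x_i^r$. The invariant ring is $\Lambda=\CC[\bz]^{S_n}$.

Every $W$-module is a direct sum $M=\bigoplus_c M_c$ of \textbf{weight spaces}, where $c\in\{0,\ldots,r-1\}^n$ and $D$ acts on $M_c$ as it does on $x^c$. The irreducible module $V_\lambda$ has dimension $f^\lambda$. Its weights are the $c$ with $|\lambda^h|$ entries equal to $h$ for each $h$. The stabilizer of $c$ in $S_n$ acts on the weight space as the outer tensor product of the Specht modules for $\lambda^0,\ldots,\lambda^{r-1}$. The transpositions that fix $c$ sum to the scalar $\ct(\lambda)$ on this weight space, and the others move it to a different one. Hence every transposition $s$ satisfies
\begin{equation}\label{eq:trace}
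\binom n2\tr(s\,|\,V_\lambda)=f^\lambda\ct(\lambda).
\end{equation}

Given $\lambda$, let $E$ be the $W$-module with a basis vector $e_\alpha$ of weight $c(\alpha)$ for each word of type $\mu$, and with
$$w e_\alpha=\sgn(w)\,e_{w\alpha}\qquad (w\in S_n).$$
By Young's rule in each color,
\begin{equation}\label{eq:young}
E=V\oplus V',\qquad V\cong V_\lambda,
\end{equation}
where each constituent $V_\nu$ of $V'$ has $\nu\ne\lambda$ and $\nu^h\trianglelefteq\lambda^h$ for all $h$. In particular $\ct(\nu)<\ct(\lambda)$. On each weight space, the projection onto $V$ is a central idempotent of a Young subgroup. It is self-adjoint for the bilinear form in which the $e_\alpha$ are orthonormal, so $V'=V^\perp$.

\subsection{Quasi-invariants}

Fix $m\in\NN=\{0,1,\ldots\}$, and fix $d_0,\ldots,d_{r-1}\in\NN$ with $d_h\equiv h \pmod r$.

\begin{definition}[\cite{BC}]\label{def:Q}
The module $Q$ of \textbf{quasi-invariants} consists of all $f\in\CC[\bx]$ such that:
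\begin{enumerate}
\item the exponent of each variable in each monomial of $f$ lies in $\bigcup_h(d_h+r\NN)$;
\item $(x_i-\zeta x_l)^{2m}$ divides $f-sf$ whenever $i\neq l$ and $s\in W$ is the reflection in $x_i=\zeta x_l$.
\end{enumerate}
\end{definition}

This is a $W$-stable $\Lambda$-submodule of $\CC[\bx]$. Since $f-sf$ is odd under $s$, the exponent $2m$ may be replaced by $2m+1$. So $Q=Q_m$ when $r=1$ and $d_0=0$, which is our convention for $S_n$. Type $B_n$ with multiplicities $m$ and $m'$ is the case $r=2$, $(d_0,d_1)=(0,2m'+1)$.

We regard polynomials in $\bx$ as holomorphic functions on
$$\Omega=\{z\in\CC^n:\operatorname{Re}z_i>0\text{ for all }i\}$$
by setting $x_i=z_i^{1/r}$, with principal branches. For a transposition $s=(i\,l)$, we write $f\equiv_s g$ if $(f-g)/(z_i-z_l)^{2m}$ is holomorphic on $\Omega$. Put $x^{d(c)}=\prod_i x_i^{d_{c_i}}$.

\begin{lemma}\label{lem:weight}
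A polynomial $f$ of weight $c$ lies in $Q$ if and only if $f\in x^{d(c)}\CC[\bz]$ and $f\equiv_s sf$ for every transposition $s$.
\end{lemma}

\begin{proof}
The first condition is (1). Each reflection in (2) is conjugate under $D$ to a transposition, and $D$ acts on $f$ by scalars. So it is enough to impose (2) for transpositions. Finally, $(z_i-z_l)/(x_i-x_l)$ has no zeros on $\Omega$.
\end{proof}

\subsection{Young symmetrizers and higher Specht polynomials}

For a tableau $T$ and a standard tableau $S$ of the same shape, let $x_T^S$ be the product over all boxes of $z_i^{e}$, where $i$ is the entry of $T$ and $e$ is the cocharge label of $S$ in that box. Define $\varepsilon_T$ as in the introduction, using the rows and columns of all components, and set
$$F_T^S=x^{c(\alpha(T))}\,\varepsilon_T(x_T^S).$$

\begin{thm}[\cite{ATY}]\label{thm:ATY}
The polynomials $F_T^S$, for standard $T$ and $S$ of equal shape, form a basis of $\CC[\bx]$ over $\Lambda$. For fixed $S$ of shape $\lambda$ they span a copy of $V_\lambda$, on which $S_n$ acts by $wF_T^S=F_{wT}^S$.
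\end{thm}

The order in which the components are read does not affect this theorem, since renaming the colors only permutes the weight spaces $x^c\CC[\bz]$.

\section{General constructions with iterated residues}\label{sec:general}

Call a sequence $a=(a_1,\ldots,a_N)$ of rational numbers \textbf{admissible} if equal entries are consecutive and unequal entries do not differ by an integer. The sets of indices on which $a$ is constant are its \textbf{blocks}, and we write $b^*$ for the position of $b$ within its block. In this section $\mu\in\NN^N$ is any sequence with sum $n$, with zero entries allowed. We put
$$\xi(\mu)=\binom n2-\sum_{b=1}^N\sum_{i=1}^{\mu_b}(b^*-i),\qquad z^{a(\alpha)}=\prod_{i=1}^n z_i^{a_{\alpha_i}}.$$
Define $\bar a=(\bar a_2,\ldots,\bar a_N)$ by
$$\bar a_b=\begin{cases}a_b&\text{if }a_b=a_1,\\ a_b+m&\text{otherwise.}\end{cases}$$
This sequence is admissible, and its blocks are those of $a$ with the letter $1$ removed. Finally, let $\Delta=\prod_{i<l}(z_l-z_i)$ and $\chi(t)=\prod_i(t-z_i)$.

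\begin{definition}\label{def:Psi}
For words $\alpha,\beta$ of type $\mu$, we define $\Psi_{\alpha\beta}(z_1,\ldots,z_n)$ by recursion on $N$. For empty words, $\Psi=1$. Otherwise let $k=n-\mu_1$, choose a bijection $j:[k]\to\{i:\alpha_i>1\}$, and set
$$\Psi_{\alpha\beta}=\Delta^{2m}(z_1\cdots z_n)^{a_1}\Res_{t_1=z_{j(1)}}\cdots\Res_{t_k=z_{j(k)}}\;\sum_u\frac{(t_1\cdots t_k)^{-a_1}\;\bPsi_{\alpha\circ j,\,\beta\circ u}(t_1,\ldots,t_k)}{\prod_{p=1}^k(t_p-z_{u(p)})\,\chi(t_p)^m}.$$
Here $u$ runs over all bijections $[k]\to\{i:\beta_i>1\}$, and $\bPsi$ is the function defined for the letters $2,\ldots,N$ and the sequence $\bar a$.
\end{definition}

For the symmetric group we will take $a=0$, so that the powers involving $a_1$ disappear. We will see that the numerators are holomorphic, so the only poles are at $t_p=z_i$ and the order of the residues does not matter. If $m=0$, only the term $u=j$ can contribute, and $\Psi$ is the diagonal matrix with entries $z^{a(\alpha)}$. For the rest of this section we assume $m\ge1$.

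\begin{prop}\label{prop:basic}
Let $\alpha,\beta$ be words of type $\mu$.
\begin{enumerate}
\item[(a)] $\Psi_{\alpha\beta}$ does not depend on $j$, and $w\Psi_{\alpha\beta}=\Psi_{w\alpha,w\beta}$ for all $w\in S_n$.
\item[(b)] $\tPsi_{\alpha\beta}:=z^{-a(\alpha)}\Psi_{\alpha\beta}$ is a homogeneous polynomial in $\bz$ of degree $m\xi(\mu)$.
\item[(c)] $\Psi_{\alpha\beta}+\Psi_{s\alpha,\beta}\equiv_s0$ for every transposition $s$.
\item[(d)] If $\beta_i$ lies in an earlier block than $\alpha_i$, then $z_i$ divides $\tPsi_{\alpha\beta}$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $N$, so all four statements hold for $\bPsi$. Fix $\beta$. For a word $\eta$ of type $(\mu_2,\ldots,\mu_N)$, let $I_\eta$ be the sum over $u$ in Definition \ref{def:Psi} with $\eta$ in place of $\alpha\circ j$. For \emph{any} map $j:[k]\to[n]$, let $R(\eta,j)$ be the iterated residue of $I_\eta$ at $t_p=z_{j(p)}$.

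\emph{Step 1: symmetry.} Let $w\in S_k$ permute the $t_p$. By (a) for $\bPsi$ and the substitution $u\mapsto u\circ w^{-1}$, we have $wI_\eta=I_{w\eta}$. Therefore
\begin{equation}\label{eq:sym}
R(\eta,j)=R(\eta\circ w^{-1},\,j\circ w^{-1}),
\end{equation}
so $\Psi_{\alpha\beta}$ does not depend on $j$. Permuting the $z_i$ by $w\in S_n$ replaces $\alpha,\beta,j,u$ by $w\alpha,w\beta,w\circ j,w\circ u$. This proves (a).

\emph{Step 2: $R(\eta,j)=0$ if $j$ is not injective.} Suppose $j(p)=j(p')=i$ with $p\ne p'$, and let $w=(p\,p')$. By \eqref{eq:sym}, $2R(\eta,j)$ is the residue of $I_\eta+I_{w\eta}$. By (c) for $\bPsi$, the term of this sum indexed by $u$ has the form
$$\frac{(t_p-t_{p'})^{2m}\,g}{(t_p-z_i)^{e}(t_{p'}-z_i)^{e'}},$$
with $g$ holomorphic in $(t_p,t_{p'})$ near $(z_i,z_i)$. Since $u$ is injective, $e+e'\le2m+1$. The double residue is a Taylor coefficient of the numerator of total degree $e+e'-2<2m$, and so it vanishes.

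\emph{Step 3: the diagonals.} By (a) it suffices to consider $s=(1\,2)$. Fix a point of $\Omega$ at which $z_1=z_2$ and no other coordinates coincide. Draw a small circle $\Gamma_i$ around its $i$-th coordinate, with $\Gamma_1=\Gamma_2$. Let $j$ be as in Definition \ref{def:Psi} and let $\eta=\alpha\circ j$. The integral
$$\frac1{(2\pi\sqrt{-1})^k}\oint_{\Gamma_{j(1)}}\cdots\oint_{\Gamma_{j(k)}}I_\eta\;dt_k\cdots dt_1$$
is holomorphic in $z$ near the chosen point.

If the image of $j$ misses $\{1,2\}$, then this integral is $R(\eta,j)$, and $s\alpha=\alpha$. Otherwise, by Step 2, it is $R(\eta,j)+R(\eta,s\circ j)$. The second term is the residue that defines $\Psi_{s\alpha,\beta}$, because $(s\alpha)\circ(s\circ j)=\eta$. In both cases $\Psi_{\alpha\beta}+\Psi_{s\alpha,\beta}$ is locally $\Delta^{2m}$ times a holomorphic function.

We claim that $\Psi_{\alpha\beta}$ itself is holomorphic near the chosen point. This is clear in the first case. In the second, choose $p$ with $j(p)\in\{1,2\}$. By Step 2, we may compute $R(\eta,j)$ by integrating every other variable $t_{p'}$ over $\Gamma_{j(p')}$ and then taking the residue at $t_p=z_{j(p)}$. The last step is applied to a sum of functions
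$$\frac{g(t_p,z)}{(t_p-z_1)^e(t_p-z_2)^{e'}},\qquad g\text{ holomorphic},\quad e+e'\le 2m+1.$$
Each such residue has a pole of order at most $e+e'-1\le2m$ along $z_1=z_2$. The factor $\Delta^{2m}$ cancels this pole.

\emph{Step 4: polynomiality.} Let $i=j(p)$. By (b) for $\bPsi$, the exponents of $t_p$ in the numerators lie in $\NN$ if $a_{\alpha_i}=a_1$, and in $a_{\alpha_i}-a_1+m+\NN$ otherwise. The pole at $t_p=z_i$ has order at most $m+1$, so the residue differentiates at most $m$ times. Hence $\tPsi_{\alpha\beta}\in\CC[\bz][\Delta^{-1}]$. By Step 3 it has no pole along any diagonal, so it is a polynomial. Statement (c) now follows from Step 3.

For (d), note that $\alpha_i$ is not in the first block, so $i=j(p)$ for some $p$. If $u(p)\neq i$, the pole at $t_p=z_i$ has order at most $m$, and we differentiate one time fewer. If $u(p)=i$, then (d) for $\bPsi$ gives an extra factor $t_p$. Either way, the term indexed by $u$ contributes an element of $z_i\,\CC[\bz][\Delta^{-1}]$.

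\emph{Step 5: the degree.} Let $k_0$ be the number of letters $\alpha_i>1$ in the first block, and let $\bar\xi=\xi(\mu_2,\ldots,\mu_N)$. The recursion shows that $\tPsi_{\alpha\beta}$ is homogeneous of degree
$$m\big(n(n-1)-nk+(k-k_0)+\bar\xi\,\big).$$
On the other hand,
$$\xi(\mu)-\bar\xi=\binom n2-\binom k2+\binom{n-k}2-k_0=n(n-1)-nk+k-k_0.$$
This completes the proof of (b).
\end{proof}

When $a=0$, the residues in Step 4 lie in $\ZZ[\bz][\Delta^{-1}]$, so $\Psi_{\alpha\beta}$ has integer coefficients.

\subsection{Conditions for independence}

Call $\mu$ \textbf{dominant} if it is weakly decreasing on each block. Let $\cL(\mu)$ be the set of words of type $\mu$ all of whose prefixes have dominant type. We write $\alpha^-$ for $\alpha$ with its last letter removed.

\begin{lemma}\label{lem:limit}
Let $b=\alpha_n$ and $\delta_b=a_b+m(n-1+\mu_b-b^*)$. Then the limit
$$L_{\alpha\beta}=\lim_{z_n\to+\infty}z_n^{-\delta_b}\,\Psi_{\alpha\beta}$$
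exists. It is $0$ if $\beta_n>b$, and it is $\kappa_b\Psi_{\alpha^-\beta^-}$ if $\beta_n=b$. The constant $\kappa_b$ depends only on $a,\mu,m,b$, and it is nonzero if $\mu$ is dominant.
\end{lemma}

\begin{proof}
We use induction on $N$, keeping $z_1,\ldots,z_{n-1}$ fixed and distinct. The prefactor in Definition \ref{def:Psi} has order $z_n^{2m(n-1)+a_1}$. For each $p$ with $j(p)\ne n$, the variable $t_p$ stays bounded. Then $\chi(t_p)^{-m}$ has order $z_n^{-m}$, and there is a further factor of order $z_n^{-1}$ if $u(p)=n$.

Suppose $b=1$. Then all $k$ variables stay bounded, and $2m(n-1)+a_1-mk=\delta_1$. If $\beta_n>1$, every term has the further factor $z_n^{-1}$, so the limit is $0$. If $\beta_n=1$, the limit is $\pm\Psi_{\alpha^-\beta^-}$.

Now suppose $b>1$, and choose $j$ with $j(k)=n$. The exponent that the lemma assigns to $\bPsi$ is $a_b+m(k+\mu_b-b^*)$, whether or not $b$ lies in the first block. So each numerator is a finite sum of terms $t_k^{e-h}g_h(t_1,\ldots,t_{k-1})$ with $h\in\NN$, where
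$$e=a_b-a_1+m(k+\mu_b-b^*).$$
Substituting $t_k=z_n\tau$ gives
$$\Res_{t_k=z_n}\frac{t_k^{e-h}}{(t_k-z_{u(k)})\chi(t_k)^m}
=z_n^{e-h-mn}\Res_{\tau=1}\frac{\tau^{e-h}}{(\tau-z_{u(k)}/z_n)\prod_i(\tau-z_i/z_n)^m}.$$
The residue on the right converges as $z_n\to+\infty$. When $h=0$ and $u(k)=n$, its limit is $\binom{e-m(n-1)}{m}$. Since
$$2m(n-1)+a_1-m(k-1)+e-mn=\delta_b,$$
the limit $L_{\alpha\beta}$ exists, and only the terms with $h=0$ contribute to it.

Assume $\beta_n\ge b$. Then $n$ lies in the image of $u$, and the terms with $u(k)\ne n$ have the further factor $z_n^{-1}$. For the terms with $u(k)=n$, the last letter of $\beta\circ u$ is $\beta_n$, and we apply the induction hypothesis to $g_0$. This gives $0$ if $\beta_n>b$. If $\beta_n=b$, it gives $\kappa_b\Psi_{\alpha^-\beta^-}$ with
$$\kappa_b=\pm\binom{a_b-a_1+m(\mu_b-\mu_1-b^*+1)}{m}\,\bar\kappa_b,$$
where $\bar\kappa_b$ is the constant for $\bPsi$. Suppose $\mu$ is dominant. If $a_b\ne a_1$, the top of the binomial coefficient is not an integer. If $a_b=a_1$, it is negative, because $b^*\ge2$ and $\mu_b\le\mu_1$. In both cases $\kappa_b\neq0$.
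\end{proof}

\begin{prop}\label{prop:det}
If $\mu$ is dominant, then $\det(\Psi_{\alpha\beta})_{\alpha,\beta\in\cL(\mu)}\ne0$.
\end{prop}

\begin{proof}
Group the words of $\cL(\mu)$ by their last letter. By Lemma \ref{lem:limit}, the matrix $(L_{\alpha\beta})$ is block triangular. Each nonempty diagonal block is a nonzero multiple of the matrix $(\Psi_{\alpha^-\beta^-})$ for a dominant type of size $n-1$. The result follows by induction on $n$.
\end{proof}

\section{A higher Specht basis for the quasi-invariants}\label{sec:basis}

Fix a shape $\lambda$, and let $\mu$ list its column heights as in Section \ref{sec:background}. Put $a_b=d_h/r$ when column $b$ has color $h$. Then $a$ is admissible, its blocks are the colors, and $\mu$ is dominant. Moreover $\xi(\mu)=\xi(\lambda)$ and $z^{a(\alpha)}=x^{d(c(\alpha))}$, so each $\Psi_{\alpha\beta}$ is a polynomial in $\bx$. The set $\cL=\cL(\mu)$ consists of the column words of the standard tableaux, so $|\cL|=f^\lambda$.

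\begin{definition}
For a tableau $T$ of shape $\lambda$, define the \textbf{deformed Young symmetrizer} $\varepsilon_T^{(m)}$ by \eqref{eq:symmetrizer}, with $\alpha=\alpha(T)$ and this choice of $a$. For a standard tableau $S$ of shape $\lambda$, set $F_{T,m}^S=\varepsilon_T^{(m)}(x_T^S)$.
\end{definition}

Grouping the terms of \eqref{eq:symmetrizer} into cosets of $C(T)$, we obtain
\begin{equation}\label{eq:cosets}
F_{T,m}^S=\sum_{w\in S_n/C(T)}\sgn(w)\,\Psi_{\alpha,w\alpha}\cdot w\,\varepsilon_T(x_T^S).
\end{equation}

\begin{example}
Let $r=1$, $\lambda=(2,1)$, and $\alpha(T)=112$. The two polynomials $F_T^S$ are $2(x_2-x_1)$ and $x_3(x_2-x_1)$. By Lagrange interpolation, \eqref{eq:cosets} turns them into
$$2\Delta^{2m+1}\Res_{t=x_3}\frac{1}{\chi(t)^{m+1}}\qquad\text{and}\qquad\Delta^{2m+1}\Res_{t=x_3}\frac{t}{\chi(t)^{m+1}}.$$
For $m=1$ these are $-4(x_2-x_1)^3(2x_3-x_1-x_2)$ and $(x_2-x_1)^3(x_1x_2+x_1x_3+x_2x_3-3x_3^2)$.
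\end{example}

\begin{example}
The smallest partition that is not a hook is $(2,2)$. For $\alpha(T)=1122$ and $\cc(S)=2$, we have $F_T^S=4(x_2-x_1)(x_4-x_3)$. The same computation gives
$$F_{T,m}^S=-4\Delta^{2m+1}\Res_{t_1=x_3}\Res_{t_2=x_4}\frac{(t_1-t_2)^{2m+2}}{\chi(t_1)^{m+1}\chi(t_2)^{m+1}},$$
which has degree $6m+2$.
\end{example}

\begin{example}
In type $B_2$, take $m=1$, $(d_0,d_1)=(0,1)$, $\lambda=((1),(1))$, and $\alpha(T)=12$. Then $\Psi_{12,12}=-\frac12x_1(x_1^2+x_2^2)$ and $\Psi_{12,21}=x_1x_2^2$. The two polynomials $F_{T,1}^S$ are
$$-\tfrac12x_1(x_1^2+3x_2^2)\qquad\text{and}\qquad-\tfrac12x_1x_2^2(3x_1^2+x_2^2).$$
\end{example}

\subsection{Independence over the full polynomial ring}

For a $W$-module $M$, let $\bQ(M)$ be the set of all
$$G\in\bigoplus_c x^{d(c)}\CC[\bz]\otimes M_c$$
such that $(1\otimes s)G\equiv_sG$ for every transposition $s$. This is a $\CC[\bz]$-module, and it is stable under the diagonal action of $S_n$. We grade it by the \textbf{reduced degree}, which is the degree in $\bz$ after removing the factors $x^{d(c)}$. Note that $\bQ(M\oplus M')=\bQ(M)\oplus\bQ(M')$.

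Put $\Psi e_\beta=\sum_\alpha\Psi_{\alpha\beta}\otimes e_\alpha$. By Proposition \ref{prop:basic}, this lies in $\bQ(E)$ and has reduced degree $m\xi(\lambda)$. The resulting $\CC[\bz]$-linear map
$$\Psi:\CC[\bz]\otimes E\to\bQ(E)$$
commutes with the diagonal action of $S_n$. Recall the decomposition $E=V\oplus V'$ from \eqref{eq:young}. Let $\ell$ be the dimension of the $(-1)$-eigenspace of a transposition on $V$, with $\ell=0$ if $n=1$. By \eqref{eq:trace},
\begin{equation}\label{eq:count}
2\ell\binom n2=f^\lambda\,\xi(\lambda).
\end{equation}
The next proof is a version of Saito's criterion \cite{Sai}.

\begin{prop}\label{prop:free}
Let $m\ge1$. Every $\Psi e_\beta$ lies in $\bQ(V)$, and those with $\beta\in\cL$ form a basis of $\bQ(V)$ over $\CC[\bz]$. Moreover, $\det(\tPsi_{\alpha\beta})_{\alpha,\beta\in\cL}$ is a nonzero constant times $\Delta^{2m\ell}$.
\end{prop}

\begin{proof}
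We use induction on $\ct(\lambda)$, with $n$ fixed. Each constituent $V_\nu$ of $V'$ has $\ct(\nu)<\ct(\lambda)$. By induction, $\bQ(V_\nu)$ is generated in reduced degree $m\xi(\nu)>m\xi(\lambda)$. So the component of $\Psi e_\beta$ in $\bQ(V')$ is zero.

By Proposition \ref{prop:det}, the $f^\lambda$ coordinate functions indexed by $\cL$ are then linearly independent on $V$. We use them as coordinates on $V$. The determinant of any $f^\lambda$ elements of $\bQ(V)$ has the form
$$P\cdot\prod_{\alpha\in\cL}z^{a(\alpha)},\qquad P\in\CC[\bz].$$
If we compute it instead in an eigenbasis for $s=(i\,l)$, then $\ell$ of the rows are $\equiv_s0$. Hence $(z_i-z_l)^{2m\ell}$ divides $P$ for all $i<l$, and so $\Delta^{2m\ell}$ divides $P$.

For the elements $\Psi e_\beta$ with $\beta\in\cL$, the polynomial $P$ is nonzero of degree $f^\lambda m\xi(\lambda)$. By \eqref{eq:count}, this is the degree of $\Delta^{2m\ell}$, so $P$ is a constant multiple of $\Delta^{2m\ell}$. Cramer's rule now expresses every element of $\bQ(V)$ uniquely in terms of these elements, with coefficients in $\CC[\bz]$.
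\end{proof}

It remains to identify the action of the group on these generators.

\begin{prop}\label{prop:iso}
For every $m\ge0$, the map $\Psi$ restricts to an isomorphism $\CC[\bz]\otimes V\to\bQ(V)$.
\end{prop}

\begin{proof}
This is clear if $m=0$ or $n=1$, so assume $m\ge1$ and $n\ge2$. Let $K=\{v\in E:\Psi v=0\}$, which is stable under $S_n$. By Proposition \ref{prop:free} and a comparison of degrees, for each $\beta$ there are unique \emph{constants} $\gamma_{\beta'}$ with
\begin{equation}\label{eq:expand}
\Psi e_\beta=\sum_{\beta'\in\cL}\gamma_{\beta'}\,\Psi e_{\beta'}.
\end{equation}
Thus $\dim E/K=f^\lambda$, and it suffices to prove that $K=V'$.

\emph{Step 1: $K$ is a $W$-submodule.} There is nothing to prove when $r=1$. In general, let $b$ be the last letter of a block. Call a word \emph{low} if its last letter is at most $b$, and \emph{high} otherwise. We claim that every $\beta'$ with $\gamma_{\beta'}\neq0$ in \eqref{eq:expand} is of the same kind as $\beta$.

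Suppose $\beta$ is high. Take the coordinates of \eqref{eq:expand} at the low words $\alpha\in\cL$, and pass to the limit in Lemma \ref{lem:limit}. All terms indexed by high words vanish. The matrix $(L_{\alpha\beta'})$ on the low words of $\cL$ is nonsingular, by the proof of Proposition \ref{prop:det}. So $\gamma_{\beta'}=0$ for all low $\beta'$.

Suppose $\beta$ is low. Take the coordinates of \eqref{eq:expand} at the high words $\alpha\in\cL$, divide by $z^{a(\alpha)}$, and set $z_n=0$. By Proposition \ref{prop:basic}(d), all terms indexed by low words vanish. The matrix $(\tPsi_{\alpha\beta'})_{\alpha,\beta'\in\cL}$ is block triangular at $z_n=0$, and it is nonsingular there by Proposition \ref{prop:free}. So its block on the high words is nonsingular, and $\gamma_{\beta'}=0$ for all high $\beta'$.

The claim shows that $K$ contains the low part and the high part of each of its elements. As $b$ varies, we see that $K$ is graded by the color of the last letter. By symmetry it is graded by the color of every letter, so it is stable under $D$.

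\emph{Step 2: a transposition has the same trace on $E/K$ as on $V$.} Let $s=(1\,2)$. View $\Psi(z)$ as a linear map $E/K\to V$ depending on $z\in\Omega$. It satisfies $\Psi(sz)=s\Psi(z)s$. Let $B(z)$ act as $1$ on the $(+1)$-eigenspace of $s$ in $V$, and as $(z_1-z_2)^{-2m}$ on the $(-1)$-eigenspace. Then $B\Psi$ is holomorphic on $\Omega$ and satisfies the same identity. By Proposition \ref{prop:free}, it is invertible at a point where $z_1=z_2$ and no other coordinates coincide. Such a point is fixed by $s$, so there $B\Psi$ intertwines the two actions of $s$.

By Step 1, $E/K\cong\bigoplus_\nu V_\nu^{\oplus n_\nu}$, where each $V_\nu$ is a constituent of $E$. By Step 2 and \eqref{eq:trace},
$$\sum_\nu n_\nu f^\nu=f^\lambda\qquad\text{and}\qquad\sum_\nu n_\nu f^\nu\ct(\nu)=f^\lambda\ct(\lambda).$$
Since $\ct(\nu)<\ct(\lambda)$ for $\nu\ne\lambda$, this forces $E/K\cong V_\lambda$. Hence $K=V'$.
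\end{proof}

\subsection{Independence in \texorpdfstring{$Q$}{Q}}

We identify $\Hom_W(V,\CC[\bx])$ with the space of $W$-maps $\phi:E\to\CC[\bx]$ that vanish on $V'$.

\begin{prop}\label{prop:K}
There is a $\Lambda$-linear, $W$-equivariant bijection $\cK:\CC[\bx]\to Q$ such that
\begin{equation}\label{eq:K}
\cK(\phi(e_\alpha))=\sum_\beta\Psi_{\alpha\beta}\;x^{-c(\beta)}\phi(e_\beta)
\end{equation}
for every shape $\lambda$ and every $\phi\in\Hom_W(V,\CC[\bx])$. On the isotypic component of type $\lambda$, it raises degrees by $rm\,\xi(\lambda)+\sum_h(d_h-h)|\lambda^h|$.
\end{prop}

\begin{proof}
To a linear map $\phi:E\to\CC[\bx]$, attach $G_\phi=\sum_\alpha\phi(e_\alpha)\otimes e_\alpha$. The map $\phi$ is $W$-equivariant if and only if each $\phi(e_\alpha)$ has weight $c(\alpha)$ and $G_\phi$ is diagonally invariant. Since $V'=V^\perp$, it vanishes on $V'$ if and only if $G_\phi\in\CC[\bx]\otimes V$. Dividing each $\phi(e_\alpha)$ by $x^{c(\alpha)}$ therefore gives
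$$\Hom_W(V,\CC[\bx])\cong(\CC[\bz]\otimes V)^{S_n}.$$

For an equivariant $\phi$ and a transposition $s$, the coefficient of $e_\alpha$ in $G_\phi-(1\otimes s)G_\phi$ is
$$\phi(e_\alpha)+\phi(e_{s\alpha})=\phi(e_\alpha)-s\,\phi(e_\alpha).$$
So by Lemma \ref{lem:weight}, the map $\phi\mapsto G_\phi$ gives
$$\Hom_W(V,Q)\cong\bQ(V)^{S_n}.$$

Taking $S_n$-invariants in Proposition \ref{prop:iso}, we obtain a $\Lambda$-linear isomorphism from $\Hom_W(V,\CC[\bx])$ to $\Hom_W(V,Q)$. Tensoring with $V$ and summing over $\lambda$ gives $\cK$, and \eqref{eq:K} is this map written in coordinates. The degree shift comes from Proposition \ref{prop:basic}(b).
\end{proof}

We now prove the main result, in a more detailed form.

\begin{MainTheorem}
We have $F_{T,m}^S=\cK(F_T^S)$. These polynomials, for standard $T$ and $S$ of equal shape, form a higher Specht basis of $Q$ over $\Lambda$. If the shape is $\lambda$, then $F_{T,m}^S$ is homogeneous of degree
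$$r\big(m\,\xi(\lambda)+\cc(S)\big)+\sum_hd_h|\lambda^h|.$$
\end{MainTheorem}

\begin{proof}
Let $\alpha=\alpha(T)$. The polynomial $F_T^S$ has weight $c(\alpha)$ and is antisymmetric under $C(T)$, which is the stabilizer of $\alpha$. So there is a $W$-map $\phi:E\to\CC[\bx]$ with
$$\phi(e_{w\alpha})=\sgn(w)\,wF_T^S\qquad(w\in S_n).$$
Its image is a copy of $V_\lambda$ by Theorem \ref{thm:ATY}, so it vanishes on $V'$. For this $\phi$, the right side of \eqref{eq:K} is the right side of \eqref{eq:cosets}. Thus $\cK(F_T^S)=F_{T,m}^S$.

Since $\cK$ is a $\Lambda$-linear bijection, it carries the basis of Theorem \ref{thm:ATY} to a basis of $Q$. Since it is equivariant, $W$ acts on the $F_{T,m}^S$ by the same matrices as on the $F_T^S$. The degree formula follows from Proposition \ref{prop:K}.
\end{proof}

\section{Future directions and observations}\label{sec:future}

For $r=1$, Theorem \ref{thm:main} recovers the freeness of $Q_m$ \cite{EG} and the known formula \cite{FV03,BEG} for the graded Frobenius series of its space of generators,
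$$\sum_{S}q^{\,m\xi(\sh S)+\cc(S)}\,s_{\sh S}.$$
In this case the basis has integer coefficients, so it also solves Problem \ref{prob:basis} over $\mathbb{Q}$.

The same map handles $W'=G(r,r,n)$, which is the Weyl group of type $D_n$ when $r=2$. Take $d_h=h$, so that condition (1) of Definition \ref{def:Q} is empty and $Q$ is the ring of $m$-quasi-invariants of $W'$. The $W'$-invariants are generated by $\Lambda$ and $\varpi=x_1\cdots x_n$. Let $\mathfrak m$ be the set of $W'$-invariants without constant term.

\begin{prop}
The map $\cK$ induces a $W'$-equivariant isomorphism $\CC[\bx]/\mathfrak m\CC[\bx]\to Q/\mathfrak mQ$. In particular, it carries the higher Specht basis of Morita and Yamada \cite{MY} for the coinvariant algebra of $W'$ to a higher Specht basis of $Q/\mathfrak mQ$.
\end{prop}

\begin{proof}
Since $\cK$ is $\Lambda$-linear, it suffices to prove that $\cK(\varpi\CC[\bx])=\varpi Q$. A polynomial $x^cg(\bz)$ is divisible by $\varpi$ exactly when $z_i$ divides $g$ for all $i$ with $c_i=0$.

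Suppose $\phi$ takes values in $\varpi\CC[\bx]$, and suppose $\alpha_i$ has color $0$. Consider the term indexed by $\beta$ in \eqref{eq:K}. If $\beta_i$ has color $0$, then $z_i$ divides $x^{-c(\beta)}\phi(e_\beta)$. Otherwise $\beta_i$ lies in an earlier block, and $z_i$ divides $\tPsi_{\alpha\beta}$ by Proposition \ref{prop:basic}(d). Hence $\cK(\varpi\CC[\bx])\subseteq Q\cap\varpi\CC[\bx]$. This intersection is $\varpi Q$, because $\varpi$ is $W'$-invariant and prime to each $x_i-\zeta x_l$.

Multiplication by $\varpi$ permutes the isotypic components by a cyclic shift of the colors, which preserves $\xi$. So the isotypic components of $\cK(\varpi\CC[\bx])$ and $\varpi Q$ have the same Hilbert series, and the two spaces are equal.
\end{proof}

Another natural candidate for a basis comes from the \textbf{$m$-harmonic polynomials}. Let $r=1$. We recall from \cite{FeV} the commuting Calogero--Moser integrals $H_1,\ldots,H_n$ attached to the power sums. The operator $H_k$ commutes with $S_n$, preserves $Q_m$, and lowers degrees by $k$. The first two are
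$$H_1=\sum_i\partial_i,\qquad H_2=\sum_i\partial_i^2-2m\sum_{i<l}\frac{\partial_i-\partial_l}{x_i-x_l}.$$
The common kernel $\mathcal H_m$ of the $H_k$ is a graded subspace of $Q_m$ of dimension $n!$. Feigin and Veselov conjectured that it generates $Q_m$ over $\Lambda$. Etingof and Ginzburg \cite{EG} gave a counterexample in type $B_6$, with unequal multiplicities. The following argument is in the spirit of theirs and applies to the symmetric group, for which we know of no earlier counterexample.

\begin{prop}
Let $n\ge2$, and suppose that some partition $\lambda$ of $n$ satisfies
$$m\ct(\lambda)=\frac{n-1}2+\sum_i(i-1)\lambda_i.$$
Then $\mathcal H_m$ does not generate $Q_m$ over $\Lambda$. This happens for $n=5$, $m=2$, $\lambda=(3,2)$, and for $n=7$, $m=1$, $\lambda=(4,3)$.
\end{prop}

\begin{proof}
Let $v=F_{T,m}^S$, where $S$ has the least cocharge for its shape, namely $\sum_i(i-1)\lambda_i$. Then $v$ has the least degree in its isotypic component, so every $H_k$ annihilates it. Let $\rho=\sum_{i<l}(x_i-x_l)^2$. Then $H_1(\rho v)=0$, and $H_k(\rho v)=0$ for $k\ge3$ by degree. The product rule and Euler's identity give
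$$H_2(\rho v)=4n\left(\deg v+\frac{n-1}2-m\binom n2\right)v,$$
which vanishes by hypothesis. So $\rho v$ is a nonzero element of $\mathcal H_m$ that maps to zero in the $n!$-dimensional space of generators of $Q_m$.
\end{proof}

It would be interesting to determine all pairs $(n,m)$ for which the $m$-harmonics do generate $Q_m$. We have also left open the exceptional reflection groups, the groups $G(r,p,n)$ with $1<p<r$, and the problem of describing the multiplication of $Q_m$ in the basis $F_{T,m}^S$.

\end{document}
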